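\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Cs}{\mathscr{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\wh}{\widehat}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[H\"ormander's theorem under type and cotype]{H\"ormander's $L^p$-$L^q$ multiplier theorem\\ under type and cotype}
\author{Claude}
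\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ have type $p_0$ and $Y$ cotype $q_0$, let $1<p<p_0$ and $q_0<q<\infty$, and put $\frac1r=\frac1p-\frac1q$. We prove that a Fourier multiplier operator is bounded from $L^p(X)$ to $L^q(Y)$ whenever its symbol is the product of a scalar function $w\in L^{r,\infty}$ and a function with $\gamma$-bounded range. Rozendaal and Veraar proved this for the weight $w(\xi)=|\xi|^{-d/r}$ on $\R^d$. Our result holds on every second countable locally compact abelian group, with a constant independent of the group.

For $p=p_0$ or $q=q_0$ we determine the optimal Lorentz condition on the symbol. For scalar symbols on $X=Y$ we obtain all $1<p\le2\le q<\infty$ with $\frac1r>\min(\frac12,\frac1{p_0}-\frac1{q_0})$, and this threshold is sharp. We also answer a question of Rozendaal and Veraar on Schur multipliers.
\end{abstract}

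\maketitle

\section{Introduction}

The Fourier multiplier operator with symbol $m$ is given by $T_mf=\F^{-1}(m\wh f\,)$. For $1<p\le 2\le q<\infty$, a size condition on $m$ is enough to make it bounded from $L^p$ to $L^q$. Namely, H\"ormander \cite{Ho} proved that
\begin{equation}\label{eq:hormander}
\|T_m\|_{\La(L^p(\R^d),L^q(\R^d))}\le C\|m\|_{L^{r,\infty}(\R^d)},\qquad \tfrac1r=\tfrac1p-\tfrac1q .
\end{equation}
We study this estimate for symbols with values in $\La(X,Y)$, where $X$ and $Y$ are Banach spaces. The exponent $r$ is always defined as in \eqref{eq:hormander}.

Rozendaal and Veraar obtained two results in this direction. The first, \cite[Theorem 3.12]{RV}, allows every symbol whose norm lies in $L^{r,\infty}$, but it needs $X$ and $Y$ to have Fourier type larger than $p$ and $q'$ respectively. Their main result, \cite[Theorem 1.1]{RV}, needs only that $X$ has type $p_0>p$ and $Y$ has cotype $q_0<q$. In return, the function $|\xi|^{d/r}m(\xi)$ must have $\gamma$-bounded range. The power weight enters through the Sobolev embeddings into $\gamma$-spaces that originate in \cite{KNVW}.

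The later work known to us keeps this division. The sequel \cite{RVB} reaches $p=p_0$ and $q=q_0$ for functions with compact Fourier support, for Besov spaces, and for $L^p$-spaces under a summability condition over dyadic annuli. The Paley and Pitt inequalities of Dom\'inguez and Veraar \cite{DV} rest on Fourier type. See \cite{Ro} for a survey.

Our main result is that type and cotype suffice for all weights in $L^{r,\infty}$. Below, $G$ is a second countable locally compact abelian group with dual group $\Gamma$.

\begin{theorem}\label{thm:main}
Let $X$ have type $p_0\in(1,2]$ and let $Y$ have cotype $q_0\in[2,\infty)$. Let $p\in(1,p_0)$ or $p=p_0=2$, and let $q\in(q_0,\infty)$ or $q=q_0=2$. Suppose that $m=wM$, where $w\in L^{r,\infty}(\Gamma)$ and where $M:\Gamma\to\La(X,Y)$ is $X$-strongly measurable with $\gamma$-bounded range. Then
\[
\|T_m\|_{\La(L^p(G;X),L^q(G;Y))}\le C\,\tau_{p_0,X}\,c_{q_0,Y}\,\|w\|_{L^{r,\infty}(\Gamma)}\,\gamma(M(\Gamma)),
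\]
where $C$ depends only on $p,q,p_0,q_0$.
\end{theorem}

The case $G=\R^d$, $w(\xi)=|\xi|^{-d/r}$ is \cite[Theorem 1.1]{RV}, and the case $X=Y=\C$ is \eqref{eq:hormander}. The symbol may now be singular on a hypersurface, as $\big||\xi|-1\big|^{-1/r}\one_{\{|\xi|\le2\}}$ is, and it need not tend to zero at infinity.

The question whether one may take $p=p_0$ and $q=q_0$ is raised after \cite[Theorem 3.18]{RV}. The answer is negative, and the next theorem gives the exact loss. We define the \emph{$\gamma$-rearrangement} of a symbol by
\[
m^\gamma(t):=\inf\{\gamma(m(\Gamma\setminus A))\mid A\subseteq\Gamma,\ |A|\le t\}\qquad(t>0).
\]
For scalar $m$ this is the decreasing rearrangement $m^\downarrow$ of $|m|$. For $m=wM$ it is at most $\gamma(M(\Gamma))w^\downarrow$.

\begin{theorem}\label{thm:endpoint}
Let $1<p\le p_0\le2\le q_0\le q<\infty$ with $p<q$, and put
\[
\sigma:=\begin{cases}
\infty&\text{if }p<p_0,\ q>q_0,\\
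q&\text{if }p=p_0,\ q>q_0,\\
p'&\text{if }p<p_0,\ q=q_0,\\
1&\text{if }p=p_0,\ q=q_0.
\end{cases}
\]
\begin{enumerate}[$(1)$]
\item If $X$ has type $p_0$, $Y$ has cotype $q_0$ and $m:\Gamma\to\La(X,Y)$ is $X$-strongly measurable, then, with $C$ depending only on the exponents,
\[
\|T_m\|_{\La(L^p(G;X),L^q(G;Y))}\le C\,\tau_{p_0,X}\,c_{q_0,Y}\,\|t^{1/r}m^\gamma(t)\|_{L^\sigma(\R_+,\mathrm{d}t/t)}.
\]
\item The index $\sigma$ cannot be increased. Let $G=\R^d$ and $0\le\beta<1/\sigma$. There are a space $X$ of type $p_0$, a space $Y$ of cotype $q_0$ and a symbol with
\[
m^\gamma(t)\le C(1+t)^{-1/r}\log(2+t)^{-\beta}
\]
such that $T_m$ is unbounded from $L^p(\R^d;X)$ to $L^q(\R^d;Y)$. If $p<2<q$, then one can arrange that $(1+|\xi|)^{d/r}\log(2+|\xi|)^\beta m(\xi)$ has $\gamma$-bounded range.
\end{enumerate}
\end{theorem}

For scalar symbols the separate restrictions on $p$ and $q$ can be dropped.

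\begin{theorem}\label{thm:scalar}
Let $p_0,p\in(1,2]$ and $q_0,q\in[2,\infty)$.
\begin{enumerate}[$(1)$]
\item Suppose that $\frac1r>\min(\frac12,\frac1{p_0}-\frac1{q_0})$, and let $X$ have type $p_0$ and cotype $q_0$. Then $T_m:L^p(G;X)\to L^q(G;X)$ is bounded for every $m\in L^{r,\infty}(\Gamma)$.
\item Suppose that $0<\frac1r\le\frac1{p_0}-\frac1{q_0}$ and $r>2$. Then there are a space $X$ of type $p_0$ and cotype $q_0$ and a scalar symbol with $|m(\xi)|\le(1+|\xi|)^{-d/r}$ such that $T_m$ is unbounded from $L^p(\R^d;X)$ to $L^q(\R^d;X)$.
\end{enumerate}
\end{theorem}

For $p<q$ this decides every case except $r=2$, $\frac1{p_0}-\frac1{q_0}\ge\frac12$, which we leave open.

Two further results complement Theorem \ref{thm:main}. On Schatten classes the endpoints are allowed (Theorem \ref{thm:schatten}), and this solves \cite[Problem 3.8]{RV}. Moreover, for each pair $(X,Y)$ in which $X$ has nontrivial type, the range of exponents is optimal up to its boundary (Proposition \ref{prop:converse}).

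The main tool is Lemma \ref{lem:sampling}. It represents the restriction of $\wh f$ to an arbitrary set of measure $t$ as an average of stable expansions in the values of $f$ at random points of density $t$. Averaging over samples is in the spirit of Maurey's empirical method. The rank-one resolvent identity in the proof is familiar from spectral sparsification \cite{BSS} and from the leave-one-out analysis of ridge regression \cite{MR}.

Section \ref{sec:prelim} lists the facts from Banach space theory that we use. Section \ref{sec:results} contains the proofs, with the counterexamples in its last subsection.

\subsection{Notation and terminology}

Banach spaces are complex and nonzero. The Haar measures on $G$ and $\Gamma$ are both written $|\cdot|$. They are normalized so that $\wh f(\xi)=\int_Gf(x)\overline{\xi(x)}\ud x$ defines a unitary map. All subsets of $G$ and $\Gamma$ are assumed measurable. A symbol $m$ is $X$-strongly measurable if $m(\cdot)x$ is strongly measurable for each $x\in X$.

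The Lorentz quasi-norm is $\|f\|_{a,u}=\|t^{1/a}f^\downarrow(t)\|_{L^u(\R_+,\mathrm{d}t/t)}$, and $L^{\infty,\infty}=L^\infty$. When $L^{a,u}$ with $a,u\in(1,\infty)$ is used as a Banach space, it carries an equivalent rearrangement invariant norm. The constants $C,c>0$ may change from line to line. Statements in \cite{RV} are numbered as in the arXiv version.

\section{Preliminaries}\label{sec:prelim}

\subsection{Type and cotype}

Let $(\gamma_j)$ be independent standard complex Gaussian variables. The type $p$ constant $\tau_{p,X}$ and the cotype $q$ constant $c_{q,X}$ are the best constants in
\[
c_{q,X}^{-1}\,\|(x_j)\|_{\ell^q(X)}\le\Big(\E\Big\|\sum_j\gamma_jx_j\Big\|^2\Big)^{1/2}\le\tau_{p,X}\,\|(x_j)\|_{\ell^p(X)} .
\]
We write $p_X$ for the supremum of the types of $X$ and $q_X$ for the infimum of its cotypes. We use the following facts; a general reference is \cite{HNVW}.

\begin{enumerate}[(T1)]
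\item If one of $X$, $X^*$ has type $p$, then the other has cotype $p'$, with control of the constant. If $p_X>1$ and one of $X$, $X^*$ has cotype $q$, then the other has type $q'$ \cite{Pi}.
\item Type passes to subspaces and quotients. If $X_i$ has type $a_i$, then $[X_0,X_1]_\theta$ has type $a$, where $\frac1a=\frac{1-\theta}{a_0}+\frac\theta{a_1}$, with control of the constant. For $1\le u<\infty$, an $\ell^u$-sum of spaces with uniformly bounded type $p$ (cotype $q$) constants has type $\min(p,u)$ (cotype $\max(q,u)$).
\item An infinite-dimensional space $X$ contains uniformly isomorphic copies of the spaces $\ell^{q_X}_n$, $n\in\N$ \cite{MP}.
\item If $a,u\in(1,\infty)$ and $a\ne2$, then $L^{a,u}$ has type $\min(a,u,2)$ \cite{Cr}.
\item The Banach--Mazur distance from an $n$-dimensional subspace of $X$ to $\ell^2_n$ is at most $\min(n^{1/2},C\tau_{p,X}c_{q,X}n^{1/p-1/q})$. This is John's theorem together with \cite{KRT}; see also \cite{TJ}.
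\end{enumerate}

\subsection{$\gamma$-boundedness}

The $\gamma$-bound $\gamma(\mathcal T)$ of a set $\mathcal T\subseteq\La(X,Y)$ is the least $C$ such that $\E\|\sum\gamma_jT_jx_j\|^2\le C^2\E\|\sum\gamma_jx_j\|^2$ for all finite families $T_j\in\mathcal T$ and $x_j\in X$. It does not increase if the operators are multiplied by scalars of modulus at most one. The $\gamma$-bound of a countable union is at most the sum of the $\gamma$-bounds. If $X$ has cotype $2$ and $Y$ has type $2$, then the definitions give
\begin{equation}\label{eq:automatic}
\gamma(\mathcal T)\le c_{2,X}\,\tau_{2,Y}\sup_{T\in\mathcal T}\|T\|.
\end{equation}

For $F=\sum h_j\otimes x_j\in L^2(\Gamma)\otimes X$ with $(h_j)$ orthonormal, let $\|F\|_\gamma^2:=\E\|\sum\gamma_jx_j\|^2$. For $F'\in L^2(\Gamma)\otimes Y^*$ let
\[
\|F'\|_{\gamma^*}:=\sup\Big\{\Big|\int_\Gamma\lb F,F'\rb\Big|\ \Big|\ F\in L^2(\Gamma)\otimes Y,\ \|F\|_\gamma\le1\Big\}.
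\]
The Cauchy--Schwarz inequality gives $\|F'\|_{\gamma^*}\le\|F'\|_\gamma$.

Let $M:\Gamma\to\La(X,Y)$ be $X$-strongly measurable and let $F\in L^2(\Gamma)\otimes X$. The multiplier theorem of Kalton and Weis \cite[Proposition 4.11]{KW} states that
\[
\Big(\E\Big\|\sum_j\gamma_j\int_\Gamma MFh_j\Big\|^2\Big)^{1/2}\le\gamma(M(\Gamma))\|F\|_\gamma
\]
for every finite orthonormal sequence $(h_j)$. Write $F'=\sum h_j\otimes y_j^*$ with such a sequence, and test $F'$ against $\sum\overline{h_j}\otimes\int MFh_j$. This yields
\begin{equation}\label{eq:KW}
\Big|\int_\Gamma\lb MF,F'\rb\Big|\le\gamma(M(\Gamma))\,\|F\|_\gamma\,\|F'\|_{\gamma^*}.
\end{equation}

\subsection{Admissible seminorms}

We call a finite sequence $(h_j)$ in $L^2(\Gamma)$ \emph{Bessel} if $\|\sum c_jh_j\|_2\le\|c\|_{\ell^2}$ for all scalars $c_j$. Let $Z$ be a Banach space and $u\in[1,2]$. A seminorm $\Phi$ on $L^2(\Gamma)\otimes Z$ is \emph{$u$-admissible} if
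\[
\Phi\Big(\sum_jh_j\otimes z_j\Big)\le\|(z_j)\|_{\ell^u(Z)}
\]
for all Bessel sequences $(h_j)$ and all $z_j\in Z$. In that case $\Phi(h\otimes z)\le\|h\|_2\|z\|$. Hence $\Phi$ is continuous on $L^2(\Gamma;Z_0)$ for each finite-dimensional $Z_0\subseteq Z$.

\begin{lemma}\label{lem:admissible}
If $X$ has type $p_0$, then $\tau_{p_0,X}^{-1}\|\cdot\|_\gamma$ is $p_0$-admissible on $L^2(\Gamma)\otimes X$. If $Y$ has cotype $q_0$, then $c_{q_0,Y}^{-1}\|\cdot\|_{\gamma^*}$ is $q_0'$-admissible on $L^2(\Gamma)\otimes Y^*$.
\end{lemma}

\begin{proof}
By the ideal property, $\gamma$-norms do not increase under contractions of the Hilbert space. So for a Bessel sequence $(h_j)$,
\[
\Big\|\sum_jh_j\otimes x_j\Big\|_\gamma^2\le\E\Big\|\sum_j\gamma_jx_j\Big\|^2,\qquad
\E\Big\|\sum_j\gamma_j\int_\Gamma Fh_j\Big\|^2\le\|F\|_\gamma^2 .
\]
Combine the first inequality with type, and the second with cotype and H\"older's inequality.
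\end{proof}

\section{Fourier multiplier results}\label{sec:results}

\subsection{Definitions and basic properties}

Let $\mathcal A:=\{\varphi\in C_c(G)\mid\wh\varphi\in L^1(\Gamma)\}$. This space contains $C_c(G)*C_c(G)$, so it is dense in $L^1(G)\cap L^a(G)$ for $1\le a<\infty$. For each symbol below, $\|m(\cdot)\|$ is dominated by a function in $L^1+L^\infty$. Hence $T_mf$ is a bounded continuous function for $f\in\mathcal A\otimes X$. For $g\in\mathcal A\otimes Y^*$, Fubini's theorem gives
\[
B_m(f,g):=\int_\Gamma\lb m(\xi)\wh f(\xi),\wh g(\xi)\rb\ud\xi=\int_G\lb T_mf(x),g(-x)\rb\ud x .
\]
Therefore $T_m$ extends uniquely to an operator from $L^p(G;X)$ to $L^q(G;Y)$ of norm at most $C$ if and only if $|B_m(f,g)|\le C\|f\|_p\|g\|_{q'}$ for all such $f$ and $g$. On $\R^d$ the extension agrees with the usual definition on Schwartz functions.

We write $\mathcal B(Z)$ for the set of bounded measurable functions $f:G\to Z$ that take values in a finite-dimensional subspace and vanish off a set of finite measure.

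\subsection{Sampling on arbitrary frequency sets}

Let $E\subseteq G$ with $0<|E|<\infty$, and let $t>0$. Let $N,x_1,x_2,\dots$ be independent, where $N$ is Poisson distributed with mean $t|E|$ and each $x_j$ is uniformly distributed on $E$. Since $n\mathbb P(N=n)=t|E|\,\mathbb P(N=n-1)$, conditioning on $N$ gives Mecke's formula
\begin{equation}\label{eq:mecke}
\E\sum_{j\le N}\Psi\big(x_j;(x_i)_{i\le N,\,i\ne j}\big)=t\int_E\E\,\Psi\big(x;(x_i)_{i\le N}\big)\ud x
\end{equation}
for bounded measurable $\Psi$.

\begin{lemma}[Sampling]\label{lem:sampling}
Let $A\subseteq\Gamma$ with $|A|\le t$. There are random functions $h_1,\dots,h_N\in L^2(A)$, which form a Bessel sequence for every outcome, such that
\[
\one_A\wh f=2t^{-1/2}\,\E\sum_{j\le N}h_j\otimes f(x_j)
\]
for every Banach space $Z$ and every $f\in\mathcal B(Z)$ that vanishes off $E$.
\end{lemma}

\begin{proof}
Define $v:G\to L^2(A)$ by $v(x)(\xi):=t^{-1/2}\overline{\xi(x)}$. Then $v$ is continuous and $\|v(x)\|_2\le1$. Put $v_j:=v(x_j)$, let $v_jv_j^*$ be the operator $h\mapsto(h|v_j)v_j$ on $L^2(A)$, and set
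\[
S:=\sum_{j\le N}v_jv_j^*,\qquad S_j:=S-v_jv_j^*,\qquad Q:=\E(I+S)^{-1}.
\]
By \eqref{eq:mecke} and Plancherel's theorem, $\E(Sh|h)=\int_E|\F^{-1}h|^2\le\|h\|_2^2$. Since $(1+s)^{-1}\ge\frac34-\frac s4$ for $s\ge0$, it follows that $Q\ge\frac12I$. Define
\[
h_j:=\tfrac12Q^{-1}(I+S_j)^{-1}v_j .
\]
The operator $S_j$ depends only on the points $x_i$ with $i\neq j$. So \eqref{eq:mecke} gives
\[
\E\sum_{j\le N}h_j\otimes f(x_j)=\frac t2\int_EQ^{-1}Qv(x)\otimes f(x)\ud x=\frac{t^{1/2}}2\one_A\wh f .
\]

It remains to check the Bessel property. We have $(I+S)(I+S_j)^{-1}v_j=\kappa_jv_j$, where
\[
\kappa_j:=1+\big((I+S_j)^{-1}v_j\,\big|\,v_j\big)\in[1,2].
\]
Let $V:\ell^2_N\to L^2(A)$ be given by $Vc:=\sum c_jv_j$. Then $VV^*=S$, and therefore $\|(I+S)^{-1}V\|^2=\|S(I+S)^{-2}\|\le\frac14$. Consequently
\[
\Big\|\sum_jc_jh_j\Big\|_2=\tfrac12\big\|Q^{-1}(I+S)^{-1}V(\kappa_jc_j)_j\big\|_2\le\tfrac12\cdot2\cdot\tfrac12\cdot2\,\|c\|_{\ell^2}=\|c\|_{\ell^2}.\qedhere
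\]
\end{proof}

We deduce three inequalities of Paley type.

\begin{proposition}\label{prop:paley}
Let $1\le p\le u\le2$ and $\frac1\rho=\frac1p-\frac12$. Let $\Phi$ be a $u$-admissible seminorm on $L^2(\Gamma)\otimes Z$, and let $f\in\mathcal B(Z)$.
\begin{enumerate}[$(1)$]
\item If $|A|\le t$ and $|\varphi|\le\one_A$, then $\Phi(\varphi\wh f\,)\le2t^{1/\rho}\|f\|_p$.
\item If $1<p<u$ and $|A_k|\le2^k$ for all $k\in\Z$, then
\[
\big\|\big(2^{-k/\rho}\Phi(\one_{A_k}\wh f\,)\big)_k\big\|_{\ell^p(\Z)}\le C_{p,u}\|f\|_p .
\]
\item If $1<p<u$ or $p=u=2$, then $\Phi(w\wh f\,)\le C_{p,u}\|w\|_{\rho,\infty}\|f\|_p$ for all $w\in L^{\rho,\infty}(\Gamma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) With $h_j$ as in Lemma \ref{lem:sampling}, the sequence $(\varphi h_j)$ is Bessel. By Jensen's inequality, the inclusion $\ell^p\subseteq\ell^u$ and \eqref{eq:mecke},
\[
\Phi(\varphi\wh f\,)\le2t^{-1/2}\,\E\Big(\sum_{j\le N}\|f(x_j)\|^p\Big)^{1/p}\le2t^{-1/2}t^{1/p}\|f\|_p .
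\]

(2) Write $\|f(\cdot)\|=\psi_0+\psi_1$ with $\psi_i\ge0$, and put $f_i:=\psi_if/\|f(\cdot)\|\in\mathcal B(Z)$. Apply (1) to $f_0$ with exponent $1$ and to $f_1$ with exponent $u$. This gives
\[
2^{-k/\rho}\Phi(\one_{A_k}\wh f\,)\le2\cdot2^{k/p'}\big(\|\psi_0\|_1+2^{-k/u'}\|\psi_1\|_u\big).
\]
The infimum of the right-hand side is $2s_k^{-\theta}K(s_k,\|f(\cdot)\|;L^1,L^u)$, where $s_k:=2^{-k/u'}$ and $\theta:=u'/p'\in(0,1)$. The claim follows from the real interpolation identity $(L^1,L^u)_{\theta,p}=L^p$.

(3) We have $w\wh f\in L^2(\Gamma)\otimes Z$, because $w\in L^2+L^\infty$ and $\wh f\in L^2\cap L^\infty$. If $p=u=2$, use (1) and let $A$ increase to $\Gamma$.

Now let $1<p<u$, and normalize so that $\|w\|_{\rho,\infty}=\|f\|_p=1$. The sets
\begin{equation}\label{eq:levels}
A_k:=\{2^{-k/\rho}<|w|\le2^{(1-k)/\rho}\}\qquad(k\in\Z)
\end{equation}
are disjoint, and $|A_k|\le2^k$. For each $k$ apply Lemma \ref{lem:sampling} to $A_k$ with $t=2^k$. This gives points $x_{k,j}$ and functions $h_{k,j}$, which we realize on one probability space. The family $\tilde h_{k,j}:=2^{(k-1)/\rho}wh_{k,j}$, $|k|\le n$, is Bessel, since different $k$ have disjoint supports. With $z_{k,j}:=2^{-k/p}f(x_{k,j})$ we have
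\[
\sum_{|k|\le n}\one_{A_k}w\wh f=2^{1+1/\rho}\,\E\sum_{|k|\le n}\sum_j\tilde h_{k,j}\otimes z_{k,j}.
\]
Hence $\Phi$ of the left-hand side is at most $4\E\|(z_{k,j})\|_{\ell^u(Z)}$. Estimate the terms with $\|z_{k,j}\|>1$ in $\ell^1$ and the others in $\ell^u$. By Jensen's inequality and \eqref{eq:mecke},
\begin{align*}
\E\|(z_{k,j})\|_{\ell^u(Z)}&\le\int_G\|f(x)\|\sum_{2^k<\|f(x)\|^p}2^{k/p'}\ud x\\
&\quad+\Big(\int_{\{f\ne0\}}\|f(x)\|^u\sum_{2^k\ge\|f(x)\|^p}2^{k(1-u/p)}\ud x\Big)^{1/u}.
\end{align*}
As $1<p<u$, both geometric series converge, and both integrands are at most $C_{p,u}\|f(x)\|^p$. Finally let $n\to\infty$.
\end{proof}

\subsection{Type and cotype assumptions}

From now on $\frac1{\rho_1}:=\frac1p-\frac12$ and $\frac1{\rho_2}:=\frac1{q'}-\frac12$, so that $\frac1r=\frac1{\rho_1}+\frac1{\rho_2}$. Every $w\in L^{r,\infty}$ has a factorization
\begin{equation}\label{eq:factor}
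w=w_1w_2,\qquad\|w_1\|_{\rho_1,\infty}\|w_2\|_{\rho_2,\infty}=\|w\|_{r,\infty}.
\end{equation}
Indeed, take $|w_i|=|w|^{r/\rho_i}$ if $r<\infty$, and $w_2=1$ if $r=\infty$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f\in\mathcal A\otimes X$ and $g\in\mathcal A\otimes Y^*$. Lemma \ref{lem:admissible} and Proposition \ref{prop:paley}(3) give
\begin{equation}\label{eq:twopaley}
\begin{aligned}
\|w_1\wh f\|_\gamma&\le C\tau_{p_0,X}\|w_1\|_{\rho_1,\infty}\|f\|_p,\\
\|w_2\wh g\|_{\gamma^*}&\le Cc_{q_0,Y}\|w_2\|_{\rho_2,\infty}\|g\|_{q'}.
\end{aligned}
\end{equation}
By \eqref{eq:KW} we have $|B_m(f,g)|\le\gamma(M(\Gamma))\|w_1\wh f\|_\gamma\|w_2\wh g\|_{\gamma^*}$. Now use \eqref{eq:factor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:endpoint}(1)]
Assume that $R:=\|t^{1/r}m^\gamma(t)\|_{L^\sigma(\mathrm{d}t/t)}$ is finite. Fix $\varepsilon>0$ and put $b_k:=2^{k/r}m^\gamma(2^{k-1})+\varepsilon2^{-|k|}$ for $k\in\Z$. Since $m^\gamma$ is nonincreasing, $\|b\|_{\ell^\sigma}\le C(R+\varepsilon)$. Choose sets $S_k$ with
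\[
|S_k|\le2^k,\qquad\gamma(m(\Gamma\setminus S_{k-1}))\le2^{-k/r}b_k,
\]
and let $A_k:=S_k\setminus\bigcup_{j<k}S_j$. The $A_k$ are disjoint, $|A_k|\le2^k$ and $\gamma(m(A_k))\le2^{-k/r}b_k$.

The symbol vanishes off $\bigcup S_k$, because $2^{-k/r}b_k\to0$ as $k\to\infty$. Since $\sum_{k\le0}|S_k|<\infty$, almost every point of $\bigcup S_k$ lies in some $A_k$. Thus $\|m(\cdot)\|\le\sum2^{-k/r}b_k\one_{A_k}$ almost everywhere, and this function is in $L^1+L^\infty$ as $r>1$. By dominated convergence and \eqref{eq:KW},
\[
|B_m(f,g)|\le\sum_kb_ka_ka_k',\qquad a_k:=2^{-k/\rho_1}\|\one_{A_k}\wh f\|_\gamma,\quad a_k':=2^{-k/\rho_2}\|\one_{A_k}\wh g\|_{\gamma^*}.
\]
Now apply Lemma \ref{lem:admissible} and Proposition \ref{prop:paley}(1) and (2). The sequence $a$ has norm at most $C\tau_{p_0,X}\|f\|_p$ in $\ell^\infty$, and also in $\ell^p$ if $p<p_0$. The sequence $a'$ has norm at most $Cc_{q_0,Y}\|g\|_{q'}$ in $\ell^\infty$, and also in $\ell^{q'}\subseteq\ell^{p'}$ if $q>q_0$. In each of the four cases H\"older's inequality gives the result, on letting $\varepsilon\to0$.
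\end{proof}

\subsection{Scalar symbols}

By (T1) and (T5), a space of type $p_0>1$ and cotype $q_0$ satisfies the hypothesis of the next theorem with $\alpha=\min(\frac12,\frac1{p_0}-\frac1{q_0})$. So Theorem \ref{thm:scalar}(1) is a special case of it.

\begin{theorem}\label{thm:distance}
Let $\alpha\ge0$. Suppose that, for all $n$, every $n$-dimensional subspace of $X$ or of $X^*$ has Banach--Mazur distance at most $Kn^\alpha$ to $\ell^2_n$. If $1<p\le2\le q<\infty$ and $\frac1r>\alpha$, then every scalar symbol satisfies
\[
\|T_m\|_{\La(L^p(G;X),L^q(G;X))}\le C_{p,q,\alpha}K\|m\|_{r,\infty}.
\]
\end{theorem}

\begin{proof}
We use two observations. First, if $U$ is a contraction between $L^2$-spaces and $E$ is a subspace of $X$ or $X^*$ of dimension at most $n$, then $\|U\otimes I_E\|\le Kn^\alpha$. Second, order a finite sequence of $\ell^u$-norm one by decreasing norms and cut it into the blocks $2^i\le j<2^{i+1}$, $i\ge0$. The $i$-th block then has at most $2^i$ terms and $\ell^2$-norm at most $2^{i(1/2-1/u)}$.

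Suppose that $q=2$. Choose $u\in(p,2)$ with $\frac1u-\frac12>\alpha$, and put $\Phi(F):=\|\F^{-1}F\|_{L^2(G;X)}$. If $(h_j)$ is Bessel and $\|(x_j)\|_{\ell^u(X)}=1$, then the two observations give
\[
\Phi\Big(\sum_jh_j\otimes x_j\Big)\le K\sum_{i\ge0}2^{i(\alpha+1/2-1/u)}=CK.
\]
So $\Phi/(CK)$ is $u$-admissible, and Proposition \ref{prop:paley}(3) with $w=m$ is the claim. If $p=2$, apply the same argument to $X^*$ and $q'$, and use $|B_m(f,g)|\le\|f\|_2\|T_mg\|_2$.

Suppose that $p<2<q$. Choose $u\in(p,2)$, $v\in(q',2)$ and a splitting $\alpha=\alpha_1+\alpha_2$ with $0\le\alpha_1<\frac1u-\frac12$ and $0\le\alpha_2<\frac1v-\frac12$. For Bessel sequences $(h_j)$ and $(h_l')$, the matrix $U_{lj}:=\int h_jh_l'$ is a contraction. Let $(x_j)$ and $(x_l^*)$ have norm one in $\ell^u(X)$ and $\ell^v(X^*)$, and cut both into blocks. For each pair of blocks, apply the first observation to the span of the block with the smaller index, using a submatrix of $U$ or of its transpose. Since $\min(2^i,2^k)^\alpha\le2^{i\alpha_1+k\alpha_2}$, we obtain
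\[
\Big|\sum_{j,l}U_{lj}\lb x_j,x_l^*\rb\Big|\le K\sum_{i,k\ge0}2^{i(\alpha_1+1/2-1/u)}\,2^{k(\alpha_2+1/2-1/v)}=CK.
\]
This says that $\Phi/(CK)$ is $u$-admissible, where now $\Phi$ is the norm
\[
\Phi(F):=\sup_{(h_l')\text{ Bessel}}\Big\|\Big(\int_\Gamma Fh_l'\Big)_l\Big\|_{\ell^{v'}(X)} .
\]
The dual norm $\Phi'(F'):=\sup_{\Phi(F)\le1}|\int\lb F,F'\rb|$ on $L^2(\Gamma)\otimes X^*$ is $v$-admissible by H\"older's inequality. Factor $m=w_1w_2$ as in \eqref{eq:factor}. Then $|B_m(f,g)|\le\Phi(w_1\wh f\,)\Phi'(w_2\wh g)$, and Proposition \ref{prop:paley}(3) applies to both factors.
\end{proof}

\subsection{Schatten classes and Schur multipliers}

For $a\in(1,\infty)$, the Schatten class $\Cs^a$ has type $\min(a,2)$ and cotype $\max(a,2)$. For these spaces nothing is lost at the endpoint. The proof combines a change of density with a splitting at a frequency-dependent height, as in Cwikel's argument \cite{Cw}.

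\begin{theorem}\label{thm:schatten}
In Theorem \ref{thm:main} one may also take $p=p_0$ if $X=\Cs^{p_0}$, and $q=q_0$ if $Y=\Cs^{q_0}$.
\end{theorem}

\begin{proof}
Only \eqref{eq:twopaley} has to be checked. Since $(\Cs^q)^*=\Cs^{q'}$ and $\|\cdot\|_{\gamma^*}\le\|\cdot\|_\gamma$, it suffices to prove that $\|w\wh f\|_\gamma\le C_p$ whenever $1<p<2$, $\frac1\rho=\frac1p-\frac12$, $f\in\mathcal A\otimes\Cs^p$ and $\|f\|_{L^p(G;\Cs^p)}=\|w\|_{\rho,\infty}=1$. By approximation we may assume that $f$ takes values in a matrix algebra. Put
\[
D:=\int_G(|f|^p+|f^*|^p)\ud x,\qquad P_j:=\one_{(2^{j-1},2^j]}(D),\qquad Q_j:=\sum_{i\le j}P_i .
\]
Then $\tr D=2$. We claim that
\begin{equation}\label{eq:claim}
\sum_{j\in\Z}2^{-2j/\rho}\int_\Gamma|w|^2\|Q_j\wh fP_j\|_{\Cs^2}^2\ud\xi\le C_p .
\end{equation}

Let $A_k$ be as in \eqref{eq:levels}. Fix $j$ and $k$, and put $\lambda:=2^{(j+k)/p}$. Split $f=f_0+f_1$, where $f_1:=f\one_{(\lambda,\infty)}(|f|)$. Plancherel's theorem gives
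\[
\int_\Gamma\|Q_j\wh{f_0}P_j\|_{\Cs^2}^2\ud\xi\le\int_G\tr(P_j|f_0|^2)\ud x .
\]
By the polar decomposition, $f_1=ab$ with $b=|f_1|^{1/2}$ and $aa^*=|f_1^*|\le\lambda^{1-p}|f^*|^p$. The operator Cauchy--Schwarz inequality and $\|Q_jDQ_j\|\le2^j$ show that, for every $\xi$,
\[
\|Q_j\wh{f_1}(\xi)P_j\|_{\Cs^2}^2\le\Big\|\int_GQ_jaa^*Q_j\Big\|\int_G\|bP_j\|_{\Cs^2}^2\le2^j\lambda^{1-p}\int_G\tr(P_j|f_1|).
\]
On $A_k$ we have $2^{-2j/\rho}|w|^2\le2\lambda^{p-2}$. Also $|A_k|2^j\lambda^{1-p}\le\lambda$. Hence
\[
2^{-2j/\rho}\int_{A_k}|w|^2\|Q_j\wh fP_j\|_{\Cs^2}^2\ud\xi\le4\int_G\tr\big(P_j\psi_\lambda(|f|)\big)\ud x,
\]
where $\psi_\lambda(s):=\lambda^{p-2}\min(s^2,\lambda s)$. For fixed $j$, the sum of $\psi_\lambda(s)$ over $k\in\Z$ is at most $C_ps^p$, because $1<p<2$. Summing over $k$ and then over $j$ proves \eqref{eq:claim}.

Both $f$ and $f^*$ vanish on $\ker D$ almost everywhere, so
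\[
f=\sum_jQ_jfP_j+\sum_jP_jfQ_{j-1}.
\]
With $\Delta:=\sum_j2^{j/\rho}P_j$ this gives $w\wh f=F_1\Delta+\Delta F_2$, where
\[
F_1:=w\sum_j2^{-j/\rho}Q_j\wh fP_j,\qquad F_2:=w\sum_j2^{-j/\rho}P_j\wh fQ_{j-1}.
\]
In each sum the terms are orthogonal in $\Cs^2$. Thus \eqref{eq:claim} bounds $F_1$ in $L^2(\Gamma;\Cs^2)$. The function $f^*$ has the same matrix $D$, and \eqref{eq:claim} for $f^*$ and $w(-\,\cdot)$ bounds $F_2$. Finally, $\|\Delta\|_{\Cs^\rho}^\rho\le2\tr D=4$. So multiplication by $\Delta$ on either side maps $\Cs^2$ to $\Cs^p$ with norm at most $2$. For Hilbert space valued functions the $\gamma$-norm equals the $L^2$-norm, and we conclude that $\|w\wh f\|_\gamma\le2\|F_1\|_2+2\|F_2\|_2\le C_p$.
\end{proof}

Problem 3.8 of \cite{RV} asks for the following estimate when $|m_j|\le C(1+|j|)^{-1/r}$.

\begin{corollary}\label{cor:schur}
Let $a\in(1,\infty)\setminus\{2\}$, $\frac1r=|\frac1a-\frac12|$ and $m\in\ell^{r,\infty}(\Z)$. Let $(E_j)_{j\in\Z}$ be mutually orthogonal projections and let $\phi:\Z\to\Z$. Then, for all $v\in\Cs^a$ and $n\in\N$,
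\[
\Big\|\sum_{|j|,|k|\le n}m_{\phi(j)-\phi(k)}E_jvE_k\Big\|_{\Cs^a}\le C_a\|m\|_{r,\infty}\|v\|_{\Cs^a}.
\]
\end{corollary}

\begin{proof}
We use the transference argument of \cite{PS}, as is done in \cite{RV}. Put
\[
f(x):=\sum_{|j|,|k|\le n}e^{2\pi i(\phi(j)-\phi(k))x}E_jvE_k\qquad(x\in\T).
\]
Then $f(x)$ and $T_mf(x)$ are unitary conjugates of $f(0)$ and $T_mf(0)$, and $\|f(0)\|_{\Cs^a}\le\|v\|_{\Cs^a}$. Apply Theorem \ref{thm:schatten} with $G=\T$, $X=Y=\Cs^a$, $p=\min(a,2)$ and $q=\max(a,2)$.
\end{proof}

\subsection{Converse results and sharpness}

We construct the examples on $\T^d=\R^d/\Z^d$. A bounded symbol $m$ on $\Z^d$ is extended to $\R^d$ by giving it the value $m(l)$ on $l+[0,1)^d$. By \cite[Proposition 3.4]{RV}, if $1<p<q<\infty$ and the extension is a bounded multiplier from $L^p(\R^d;X)$ to $L^q(\R^d;Y)$, then $m$ is one from $L^p(\T^d;X)$ to $L^q(\T^d;Y)$. So it suffices to prove unboundedness on $\T^d$.

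Let $e_l(x):=e^{2\pi il\cdot x}$, and for $k\ge1$ let
\[
\Lambda_k:=\Z^d\cap[2^k,2^{k+1})^d,\qquad N_k:=\#\Lambda_k=2^{kd},\qquad D_k:=N_k^{-1/2}\sum_{l\in\Lambda_k}e_l .
\]
All symbols below vanish off $\bigcup_k\Lambda_k$. Functions on $\Sigma:=\T^d\times\N$ are written as sequences $h=(h_k)$ of functions on $\T^d$.

\begin{lemma}\label{lem:dirichlet}
Let $a,u\in(1,\infty)$. Then $\|D_k\|_a\le CN_k^{1/2-1/a}$. If $|c_k|\le N_k^{1/a-1/2}$ for all $k$, then
\[
\Big\|\sum_{k\le n}c_kD_k\Big\|_{L^{a,u}(\T^d)}+\big\|(c_kD_k)_{k\le n}\big\|_{L^{a,u}(\Sigma)}\le Cn^{1/u}\qquad(n\in\N).
\]
\end{lemma}

\begin{proof}
For $x\in[-\frac12,\frac12]^d$, the usual bound for the Dirichlet kernel gives
\[
|D_k(x)|\le N_k^{1/2}\prod_{i=1}^d\min\Big(1,\frac1{2^k|x_i|}\Big)\le N_k^{1/2}\sum_{\nu\in\N_0^d}2^{-|\nu|}\one_{E_{k,\nu}}(x).
\]
Here $|\nu|=\sum\nu_i$, and $E_{k,\nu}:=\{x\mid|x_i|\le2^{\nu_i-k}\text{ for all }i\}$ has measure at most $2^{d+|\nu|}/N_k$. The first assertion follows.

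Next consider, on any measure space, $F=\sum_{k\le n}N_k^{1/a}\one_{E_k}$ with $|E_k|\le\lambda/N_k$. Off the set $\bigcup_{j>k}E_j$, which has measure at most $\lambda/N_k$, we have $F\le CN_k^{1/a}$. Hence $F^\downarrow(t)\le C\min(\lambda/t,N_n)^{1/a}\one_{(0,\lambda)}(t)$, and so $\|F\|_{a,u}\le C\lambda^{1/a}n^{1/u}$. Apply this with $\lambda=2^{d+|\nu|}$ to $E_k=E_{k,\nu}$ and to $E_k=E_{k,\nu}\times\{k\}$. The resulting sum over $\nu$ converges because $a>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:endpoint}(2)]
Given $a\in(1,2]$, we construct an exponent $u$, a space $Z$, functionals $z_l^*\in Z^*$ and trigonometric polynomials $f_n:\T^d\to Z$ with spectrum $\bigcup_{k\le n}\Lambda_k$, such that
\begin{equation}\label{eq:blocks}
\|f_n\|_{L^a(\T^d;Z)}\le Cn^{1/u},\qquad\lb\wh{f_n}(l),z_l^*\rb=N_k^{1/a-1}\quad(l\in\Lambda_k,\ k\le n).
\end{equation}
We do this in two ways.
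\begin{enumerate}[(i)]
\item Take $u=a$, $Z=\C$, $z_l^*=1$ and $f_n=\sum_{k\le n}N_k^{1/a-1/2}D_k$.
\item Take any $u\in[2,\infty)$. Let $Z=L^{a,u}(\Sigma)$ if $a<2$, and $Z=\ell^u(L^2(\T^d))$ if $a=2$. Put $z_l^*(h):=\wh{h_k}(l)$ for $l\in\Lambda_k$, and
\[
f_n(x):=\big(N_k^{1/a-1/2}D_k(x+\cdot)\big)_{k\le n}.
\]
\end{enumerate}
In both cases \eqref{eq:blocks} follows from Lemma \ref{lem:dirichlet} and $\|D_k\|_2=1$. In (ii) the space $Z$ has type $a$, by (T4) and (T2).

The functionals factor through spaces of cotype $2$. In (ii) with $a<2$, fix $b\in(1,a)$. Then
\[
Z\hookrightarrow L^b(\Sigma)+L^2(\Sigma)\hookrightarrow W:=\ell^2(L^b(\T^d)),
\]
and each $z_l^*$ has norm one on $W$. In (i) take $W=\C$. In (ii) with $a=2$, the $z_l^*$ with $l\in\Lambda_k$ factor through the $k$-th coordinate map into $W:=L^2(\T^d)$. In all cases $W$ has cotype $2$ and $W^*$ has type $2$.

Now carry out the construction with $a=p$, using (ii) if $p=p_0$ and (i) otherwise. Call the result $u,X,x_l^*,f_n$. Carry it out again with $a=q'$, using (ii) if $q=q_0$ and (i) otherwise. Call the result $v,Z,y_l,g_n$, and put $Y:=Z^*$. Then $X$ has type $p_0$ and $Y$ has cotype $q_0$. By the definition of $\sigma$, the free exponents can be taken so large that
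\begin{equation}\label{eq:beta}
\beta<1-\tfrac1u-\tfrac1v .
\end{equation}

For $l\in\Lambda_k$ define $M(l)x:=\lb x,x_l^*\rb y_l$ and $m(l):=k^{-\beta}N_k^{-1/r}M(l)$. The factorizations above and \eqref{eq:automatic} give $\sup_k\gamma(M(\Lambda_k))<\infty$. Hence
\[
\gamma\Big(m\Big(\bigcup_{j\ge k}\Lambda_j\Big)\Big)\le C\sum_{j\ge k}j^{-\beta}N_j^{-1/r}\le Ck^{-\beta}N_k^{-1/r}.
\]
Since $\sum_{j<k}N_j\le N_k$, this is the stated bound for $m^\gamma$. If $p<2<q$, then the factorizations do not depend on $k$. So the whole range of $M$ is $\gamma$-bounded, which gives the last assertion of the theorem.

Finally, regard $g_n$ as $Y^*$-valued. By \eqref{eq:blocks},
\[
B_m(f_n,g_n)=\sum_{k\le n}k^{-\beta}N_k^{1-1/r}N_k^{1/p-1}N_k^{-1/q}=\sum_{k\le n}k^{-\beta}\ge n^{1-\beta},
\]
whereas $\|f_n\|_p\|g_n\|_{q'}\le Cn^{1/u+1/v}$. By \eqref{eq:beta}, $T_m$ is unbounded.
\end{proof}

In the next proof we interpolate between one function norm and the image of another under a unitary map. To the best of our knowledge this device goes back to Bourgain's work on Fourier type; cf.~\cite{Bo}.

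\begin{proof}[Proof of Theorem \ref{thm:scalar}(2)]
Define $a\in(1,2)$ by $\frac1a=\frac12+\frac1r$. Choose $\theta\in[0,1]$ with
\[
\tfrac{1-\theta}r\le\tfrac1{p_0}-\tfrac12,\qquad\tfrac\theta r\le\tfrac12-\tfrac1{q_0}.
\]
Products of Rudin--Shapiro polynomials provide signs $\varepsilon_l$ such that $\|T_\varepsilon D_k\|_\infty\le2^{d/2}$ for all $k$. Put $m(l):=\varepsilon_lN_k^{-1/r}$ for $l\in\Lambda_k$. A constant multiple of the extension of $m$ has the required decay.

Fix $n$. Let $V$ be the finite-dimensional space of all $h=(h_k)_{k\le n}$ such that $h_k$ has spectrum in $\Lambda_k$. Let $V_0$ and $V_1$ be this space with the norms
\[
\|h\|_0:=\|h\|_{L^{a,2}(\Sigma)},\qquad\|h\|_1:=\|(T_\varepsilon h_k)_k\|_{L^{a',2}(\Sigma)},
\]
and let $X_n:=[V_0,V_1]_\theta$. Translations are isometries of $V_0$ and $V_1$, hence of $X_n$.

By (T2) and (T4), the spaces $V_0$ and $V_1^*$ have type $a$, while $V_1$ and $V_0^*$ have type $2$, uniformly in $n$. By interpolation and the choice of $\theta$, the space $X_n$ has type $p_0$ and $X_n^*=[V_0^*,V_1^*]_\theta$ has type $q_0'$, again uniformly. So the $\ell^2$-sum $X$ of the $X_n$ has type $p_0$ and cotype $q_0$.

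For $0\le\operatorname{Re}z\le1$ define $h(z)\in V$ and a linear functional $L_z$ on $V$ by
\[
h(z):=\big(N_k^{(1-z)/r}D_k\big)_{k\le n},\qquad L_z(y):=\sum_{k\le n}N_k^{z/r}\int_{\T^d}y_k\overline{T_\varepsilon D_k}.
\]
The last integral also equals $\int(T_\varepsilon y_k)\overline{D_k}$. Lemma \ref{lem:dirichlet}, the bound on $T_\varepsilon D_k$ and H\"older's inequality for Lorentz spaces give
\begin{align*}
\|h(z)\|_0&\le Cn^{1/2},&\|L_z\|_{V_0^*}&\le Cn^{1/a'}&&(\operatorname{Re}z=0),\\
\|h(z)\|_1&\le Cn^{1/a'},&\|L_z\|_{V_1^*}&\le Cn^{1/2}&&(\operatorname{Re}z=1).
\end{align*}
As $\frac1{a'}=\frac12-\frac1r$, interpolation yields
\[
\|h(\theta)\|_{X_n}\le Cn^{1/2-\theta/r},\qquad\|L_\theta\|_{X_n^*}\le Cn^{1/2-(1-\theta)/r}.
\]
Let $y:=(N_k^{-\theta/r}T_\varepsilon D_k)_{k\le n}$. Then $L_\theta(y)=n$, so $\|y\|_{X_n}\ge cn^{1/r}\|h(\theta)\|_{X_n}$. The trigonometric polynomial $f(x):=h(\theta)(x+\cdot)$ satisfies $T_mf(x)=y(x+\cdot)$. Both functions have constant norm in $X_n$. Therefore $\|T_mf\|_q\ge cn^{1/r}\|f\|_p$, and $n$ was arbitrary.
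\end{proof}

The last result concerns individual spaces. The corresponding converse statements in \cite{RV} assume that $X$ has cotype $2$ and $Y$ has type $2$.

\begin{proposition}\label{prop:converse}
Let $1<p\le2\le q<\infty$ with $p<q$. Suppose that $T_m:L^p(\R^d;X)\to L^q(\R^d;Y)$ is bounded for every $X$-strongly measurable $m$ such that $|\xi|^{d/r}m(\xi)$ has $\gamma$-bounded range. Then $q_Y\le q$ and $q_{X^*}\le p'$. If $X$ has nontrivial type, then $p\le p_X$.
\end{proposition}

\begin{proof}
Suppose that $q<b<q_Y$. Let $(t_j)$ be the $N_k$ points of $2^{-k}\Z^d/\Z^d$. By (T3) there are operators $J_k:\ell^b_{N_k}\to Y$ with $c\|s\|_\infty\le\|J_ks\|\le\|s\|_b$, where $c$ does not depend on $k$. Fix $x\in X$ and $x^*\in X^*$ with $\lb x,x^*\rb=1$. For $l\in\Lambda_k$ put
\[
y_l:=N_k^{-1/b}J_k\big((e_l(-t_j))_j\big),\qquad m(l):=k^{-2}N_k^{-1/r}\lb\,\cdot\,,x^*\rb y_l .
\]
Since $\ell^b$ has type $2$ and $\sum k^{-2}<\infty$, \eqref{eq:automatic} shows that $|\xi|^{d/r}m(\xi)$ has $\gamma$-bounded range. On the other hand,
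\[
T_m(D_k\otimes x)(t)=k^{-2}N_k^{-1/r-1/b}J_k\big((D_k(t-t_j))_j\big).
\]
For the point $t_j$ nearest to $t$ we have $|D_k(t-t_j)|\ge(2/\pi)^dN_k^{1/2}$. Together with Lemma \ref{lem:dirichlet} this gives
\[
\|T_m(D_k\otimes x)\|_q\ge ck^{-2}N_k^{1/q-1/b}\|D_k\otimes x\|_p ,
\]
which contradicts the hypothesis as $k\to\infty$.

Suppose next that $p'<b<q_{X^*}$. Construct $x_l^*\in X^*$ in the same way as $y_l$, fix a nonzero $y\in Y$, and put $m(l):=k^{-2}N_k^{-1/r}\lb\,\cdot\,,x_l^*\rb y$. For $l\in\Lambda_k$ these operators factor through $J_k^*|_X:X\to\ell^{b'}_{N_k}$, and $\ell^{b'}$ has cotype $2$. So $|\xi|^{d/r}m(\xi)$ again has $\gamma$-bounded range. The computation above shows that $m(\cdot)^*$ is not a multiplier from $L^{q'}(\T^d;Y^*)$ to $L^{p'}(\T^d;X^*)$. By duality $T_m$ is unbounded, a contradiction. The last assertion follows from (T1).
\end{proof}

Thus, if $X$ has nontrivial type, the conclusion of Theorem \ref{thm:main} on $\R^d$ holds when $p<p_X$ and $q>q_Y$. For $p<q$ it fails when $p>p_X$ or $q<q_Y$. For such $X$ this solves the classification problem \cite[Problem 3.19]{RV} away from the lines $p=p_X$ and $q=q_Y$.

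We end with the case that Theorem \ref{thm:scalar} does not decide.

\begin{problem}
Let $X$ have nontrivial type, and let $1<p<q<\infty$ with $\frac1p-\frac1q=\frac12$. Is every scalar $m\in L^{2,\infty}(\R^d)$ a bounded multiplier from $L^p(\R^d;X)$ to $L^q(\R^d;X)$?
\end{problem}

\end{document}
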